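# Uniqueness and Multiplicity of Equilibrium in Simultaneous Search Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Burdett–Judd model with heterogeneous search costs is a standard tool for inferring search costs from prices. It has a symmetric equilibrium for any number of firms, but whether the equilibrium is unique has remained open beyond duopoly. We prove uniqueness for every number of firms when search costs are uniformly distributed below the product's valuation, with or without a group of consumers who search for free. In general, uniqueness fails. A decreasing search cost density guarantees it with two firms, whereas with three or more firms a smooth decreasing density can support arbitrarily many equilibria.

## 1 Introduction

Since Hong and Shum (2006), empirical work on price dispersion has relied on the simultaneous search model of Burdett and Judd (1983) with heterogeneous search costs. Each consumer chooses how many prices to request, and firms randomize over prices. To predict the effect of entry or of cheaper search, the researcher solves the model again under new parameters. The prediction is well defined only if the equilibrium is unique.

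Moraga-González, Sándor and Wildenbeest (2017a) prove existence for any number of firms $N$. To our knowledge, uniqueness has been established only for $N=2$, under restrictions on the search cost distribution. The difficulty is that there are $N$ margins of search, each of which affects all the others through prices. These effects have mixed signs, and additional search can raise the return to search.

Our main result is that the symmetric equilibrium with trade is unique for every $N$ if the search cost density is flat below the valuation. We allow any share of shoppers, that is, consumers with zero search cost. The proof also shows that adding shoppers raises industry profit. Without shoppers, uniqueness extends to nearly flat densities, and hence to any density that is positive and continuous at zero, provided the valuation is small.

We also answer the general question in the negative. A decreasing density rules out the concentration of search costs that creates multiplicity in Burdett and Judd (1983), and it does ensure uniqueness in duopoly. For every $N\ge3$, however, there are smooth, strictly decreasing densities with as many equilibria as one wishes.

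Our method starts from an idea of Atayev (2021). He inverts the price distribution using the generating function of the number of observed prices, and he signs the feedback between search and prices with the Cauchy–Schwarz inequality. His consumers are identical, so only one margin of search is active. We bound the feedback on all margins at once. The bound leaves at most one direction in which a change in search reinforces itself, and a likelihood-ratio argument shows that this direction cannot produce a second equilibrium.

Section 2 reviews earlier work and Section 3 describes the model. Section 4 contains the uniqueness and multiplicity results, Section 5 the comparative statics, and Section 6 the extension to nearly flat densities. Section 7 concludes. Proofs are in the appendix.

## 2 Related Literature

The closest paper is Moraga-González, Sándor and Wildenbeest (2017a), whose model we use. They establish existence and study entry numerically. Versions of the model are estimated by Hong and Shum (2006), Moraga-González and Wildenbeest (2008), and Moraga-González, Sándor and Wildenbeest (2013). Our contribution is a uniqueness theorem for an arbitrary number of firms, together with a counterexample that separates duopoly from all larger markets.

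A second strand restricts consumer heterogeneity. In Burdett and Judd (1983), Janssen and Moraga-González (2004) and Atayev (2021), consumers with a positive search cost are identical. They mix over at most two adjacent sample sizes, so equilibrium reduces to one equation. Atayev's question, whether greater product availability harms buyers, is different from ours.

A third strand takes search behavior as given. Johnen and Ronayne (2021) characterize when the pricing equilibrium is unique, and Albrecht and Whitmeyer (2026) use its quantile representation to study pass-through. For us the difficulty lies in determining search. Li (2026) proves existence and uniqueness in Wolinsky's model, where search is sequential, products are differentiated and pricing is in pure strategies.

The monotonicity arguments we use are standard in the theory of total positivity (Karlin, 1968). Our plan of first limiting the number of unstable directions and then using sign information parallels uniqueness proofs for ground states of nonlocal equations, such as Frank and Lenzmann (2013).

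## 3 Model

### 3.1 Assumptions, Timing, and Equilibrium Concept

There are $N\ge2$ firms that produce a homogeneous good at zero cost. A unit mass of consumers each want one unit, valued at $v>0$. A consumer with search cost $c$ chooses $k\in\{0,\dots,N\}$, pays $kc$, and observes the prices of $k$ randomly chosen firms. She buys at the lowest of them if it does not exceed $v$. Firms set prices at the same time as consumers choose $k$.

Search costs have distribution function $G$, which is continuous on $[0,\infty)$ and satisfies $G(v)>G(0)$. The $\lambda=G(0)\ge0$ shoppers observe all prices. Let $q_k$ be the mass of consumers who request $k$ prices.

By an *equilibrium* we mean a Nash equilibrium in which all firms use the same price distribution and a positive mass of consumers search. This excludes the no-trade outcome that exists when $\lambda=0$. Our main result uses the following condition.

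**Assumption U.** $G(c)=\lambda+gc$ for $c\in[0,v]$, where $g>0$.

Unless stated otherwise, we measure prices and search costs in units of $v$, so that $v=1$.

### 3.2 Discussion of Assumptions

The first price quote is costly, so participation is endogenous. Consumers with $c>v$ never search, which is why Assumption U leaves $G$ unrestricted above $v$. The assumption covers the uniform distribution on $[0,\bar c]$ for any $\bar c\ge v$, and any mixture of it with shoppers. It does not cover a uniform distribution with $\bar c<v$.

## 4 Equilibrium Analysis

We first reduce equilibrium to $N$ equations. We then study flat densities in Subsection 4.2 and decreasing densities in Subsection 4.3.

### 4.1 Preliminary Results

Suppose that $q_1>0$ and $q_2+\dots+q_N>0$. The pricing game then has a unique symmetric equilibrium, whose price distribution is atomless with upper bound $v$ (Burdett and Judd, 1983; Moraga-González, Sándor and Wildenbeest, 2017a). Let $p(x)$ be the price that a rival exceeds with probability $x$, and let $\beta(x)=\sum_k q_kx^k$. A firm charging $p(x)$ earns $p(x)\beta'(x)/N$. Equal profits give

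$$p(x)=\frac{q_1}{\beta'(x)}=\frac1{b(x)},\qquad b(x)=\sum_{k=1}^N kr_kx^{k-1},\qquad r_k=\frac{q_k}{q_1}. \tag{1}$$

Throughout, we write $t=1-x$, $f=-p'=p^2b'$ and $\phi_k=x^kt$. Integrals are over $x\in[0,1]$ unless limits are shown.

The expected lowest of $k$ prices is $P_k=\int kx^{k-1}p$, and we set $P_0=1$. The gain from a $(k+1)$th quote and the decline in this gain are

$$c_k=P_k-P_{k+1}=\int\phi_kf,\qquad d_k=c_{k-1}-c_k=\int t^2x^{k-1}f>0. \tag{2}$$

For $k\ge1$ we also have $c_k=\int\phi_k'p$.

**Lemma 1.** *The vector $(q_1,\dots,q_N)$ is an equilibrium search profile if and only if $q_1>0$, $q_2+\dots+q_N>0$ and*

$$\sum_{j>k}q_j=G(c_k),\qquad k=0,\dots,N-1. \tag{3}$$

Because the gains $c_k$ decrease in $k$, a consumer requests more than $k$ prices exactly when her cost is below $c_k$.

### 4.2 Flat Search Cost Density

We can now state the main result.

**Proposition 1.** *Under Assumption U, there is exactly one equilibrium for every $N\ge2$.*

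The argument has three steps. The first rewrites (3) in terms of averages. Define

$$\pi_k(x)=tx^{k-1}\quad(1\le k<N),\qquad \pi_N(x)=x^{N-1},\qquad m_k=\int\pi_k,$$

and let $\mathcal E_k[\psi]=m_k^{-1}\int\pi_k\psi$. Put

$$R_k=\sum_{j\le k}jr_j,\qquad\theta=q_1/g,\qquad\sigma=\lambda/g.$$

Then $R_1=1$, and the pair $(R,\theta)$ determines $q$.

**Lemma 2.** *Under Assumption U, every equilibrium satisfies $r_k=d_k/\theta$ for $1\le k<N$. Moreover, $b=\sum_kR_k\pi_k$ and*

$$\theta R_k=\mathcal E_k[1-p]+N\sigma\mathbf 1_{\{k=N\}},\qquad k=1,\dots,N. \tag{4}$$

The second step bounds the feedback from search to prices.

**Lemma 3.** *Consider an equilibrium under Assumption U with $N\ge3$. For every nonzero polynomial $h=\sum_{k=2}^{N-1}h_k\phi_k$,*

$$\int p^2(h')^2<\theta\sum_{k=2}^{N-1}h_k^2. \tag{5}$$

To interpret (5), move a small mass $q_1h_k$ of consumers from $k$ to $k+1$ quotes, for each $k\ge2$. To first order, prices change by $p^2h'$, so the left side is the sum of the induced changes in $c_k$, weighted by $h_k$. For consumers to make this move willingly, $c_k$ would have to change by $\theta h_k$, which gives the right side. Thus no reshuffling among price-comparing consumers can sustain itself.

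The third step deals with participation and with the choice between one and two quotes. Take two equilibria under Assumption U, with the same $N$ but possibly different $\lambda$ and $g$, and mark the second with tildes. For $X\in\mathbb R^N$, define

$$(TX)_k=\frac1\theta\,\mathcal E_k\Big[p\tilde p\sum_{j=2}^NX_j\pi_j\Big],\qquad k=1,\dots,N.$$

Let $e_N$ be the last unit vector. Subtract the two versions of (4) and use $\tilde p-p=p\tilde p(b-\tilde b)$. With $X=R-\tilde R$, so that $X_1=0$, this gives

$$TX=X+\tau\tilde R+\epsilon e_N, \tag{6}$$

where $\tau=1-\tilde\theta/\theta$ and $\epsilon=N(\tilde\sigma-\sigma)/\theta$.

**Lemma 4.** *Take two equilibria under Assumption U, not necessarily distinct, with $\theta\ge\tilde\theta$. Let $X\in\mathbb R^N$ have $X_1=0$, and let $\tau,\epsilon\ge0$. If (6) holds, then $X=0$ and $\tau=\epsilon=0$.*

Lemma 3 implies that all eigenvalues of $T$ but the largest are below one. If the largest is also below one, the last $N-1$ equations in (6) make $(TX)_1$ too small to satisfy the first equation. If it exceeds one, they make $(TX)_1$ too large.

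Uniqueness follows at once. Two equilibria of the same market have $\epsilon=0$ and can be labeled so that $\tau\ge0$. By Lemma 4 they coincide.

### 4.3 Decreasing Search Cost Density

One might hope that a flat density could be replaced by any decreasing one. In duopoly it can.

**Proposition 2.** *If $N=2$, $G(0)=0$ and $G$ is concave, there is exactly one equilibrium.*

In duopoly, more comparison means fewer captive consumers. This depresses prices enough that the gain from a second quote rises less than proportionally to the share of searchers who request one. With a third firm, that restraint can disappear.

**Proposition 3.** *For every $N\ge3$ and every integer $M$, there is a distribution $G$ with $G(0)=0$ and a positive, smooth, strictly decreasing density on $[0,\infty)$ under which there are at least $M$ equilibria.*

In our construction, most consumers have very low search costs and choose between $N-1$ and $N$ quotes. A small second group supplies an almost constant mass of captive consumers, which pins down profit. When more of the first group request $N$ quotes, high-priced firms lose demand and must charge more to earn that profit. The last quote then becomes more valuable, and many levels of search can be self-confirming.

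## 5 Comparative Statics

Lemma 4 also compares different markets. In the original units, $\sigma=\lambda/(gv)$ and industry profit is $vq_1=gv^2\theta$. By (4) with $k=1$, the expected higher of two price quotes is $v(1-\theta)$.

**Proposition 4.** *Under Assumption U, $\theta$ depends only on $N$ and $\sigma$, and it is strictly increasing in $\sigma$. Consequently:*

*(i) raising $\lambda$ with $g$ fixed raises industry profit and lowers the expected higher of two quotes;*

*(ii) if $\lambda>0$, a proportional increase in all search costs lowers the expected higher of two quotes.*

In (i), the new shoppers come from among those who did not search. Their presence draws in further consumers who request a single quote, and these consumers determine profit. In (ii), higher costs thin out every group except the shoppers. Related participation effects appear in Janssen, Moraga-González and Wildenbeest (2005) and in Moraga-González, Sándor and Wildenbeest (2017b).

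## 6 Extensions

Proposition 1 does not depend on the density being exactly flat.

**Proposition 5.** *For each $N\ge2$ there is $\varepsilon_N>0$ with the following property. If $G(0)=0$ and, for some $\bar g>0$, $G$ has a density between $\bar g$ and $(1+\varepsilon_N)\bar g$ on $[0,v]$, then there is exactly one equilibrium.*

A density that is continuous and positive at zero is nearly flat on a short interval. We therefore obtain the following.

**Corollary 1.** *Fix $N$, and let $G(0)=0$. If $G$ has a density that is continuous and positive at zero, the equilibrium is unique for all sufficiently small $v$.*

## 7 Conclusion

With three or more firms, uniqueness in the simultaneous search model does not follow from smoothness and monotonicity of the search cost density. Counterfactuals based on flexible estimates of that density therefore call for a check for other equilibria. With a flat density, no such check is needed at any market size.

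We have not characterized all distributions that yield uniqueness. In particular, our proofs do not settle general power distributions, uniform distributions with $\bar c<v$, or the variant in which the first quote is free.

## Appendix A. Truncated Geometric Distribution

For each $x$, the numbers $\pi_k(x)$ form a truncated geometric distribution. We have $x^{j-1}=\sum_{k\ge j}\pi_k$. Also $m_k=1/(k(k+1))$ for $k<N$ and $m_N=1/N$, so that $\sum_{j>k}m_j=1/(k+1)$ for $k<N$. On vectors indexed by $2,\dots,N$ we use the inner product

$$\langle X,Y\rangle=\sum_{k=2}^Nm_kX_kY_k.$$

**Lemma 5.** *(i) For $2\le k<N$, let $E^k_j$ equal $0$ for $j<k$, $k$ for $j=k$, and $-1$ for $j>k$. The vectors $E^k$ are an orthonormal basis of $\{X:\sum_{j\ge2}m_jX_j=0\}$, and $\sum_jE^k_j\pi_j=\phi_k'$.*

*(ii) If $w>0$ on $(0,1)$ and $\psi$ is monotone, with $w$ and $w\psi$ integrable, then $\mathcal E_k[w\psi]/\mathcal E_k[w]$ is monotone in $k$ in the same direction.*

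*(iii) If $Y_j>0$ and $X_j/Y_j$ is monotone over $j=2,\dots,N$, then $(TX)_k/(TY)_k$ is monotone over $k=1,\dots,N$ in the same direction.*

*Proof.* For (i), note that

$$\sum_jm_jE^k_j=\frac1{k+1}-\frac1{k+1}=0,\qquad \langle E^k,E^k\rangle=\frac k{k+1}+\frac1{k+1}=1.$$

For $i<k$, $E^i$ is constant on the support of $E^k$, so the two are orthogonal. The hyperplane has dimension $N-2$. Finally, $\phi_k'=k\pi_k-x^k=k\pi_k-\sum_{j>k}\pi_j$.

The ratio $\pi_{k+1}/\pi_k$ is either $x$ or $x/(1-x)$, so it increases in $x$. Likelihood-ratio dominance implies first-order stochastic dominance, which proves (ii). For the same reason, $\sum_{j\ge2}X_j\pi_j/\sum_{j\ge2}Y_j\pi_j$ is monotone in $x$ in the same direction as $X_j/Y_j$. Applying (ii) to this function with $w=p\tilde p\sum_{j\ge2}Y_j\pi_j$ proves (iii). ∎

## Appendix B. Proofs

### B.1 Proof of Lemma 1

If $q_1>0$ and nobody compares prices, firms charge $v$. Then no consumer with a positive cost searches, contradicting $q_1>0$. If $q_1=0$ and some consumers search, symmetric pricing is at marginal cost. Then all consumers with $0<c<v$ request exactly one quote, contradicting $q_1=0$.

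So both inequalities hold, and firms behave optimally exactly when prices follow (1). By (2), $c_0>\dots>c_{N-1}>0$. Hence consumers behave optimally exactly when (3) holds. ∎

### B.2 Proof of Lemma 2

By (3), $q_k=gd_k$ for $k<N$ and $q_N=\lambda+gc_{N-1}$. Dividing by $q_1=g\theta$ gives $r_k=d_k/\theta$ for $k<N$. Substituting $x^{j-1}=\sum_{k\ge j}\pi_k$ in (1) gives $b=\sum_kR_k\pi_k$.

For $k<N$,

$$\theta R_k=\sum_{j\le k}jd_j=\sum_{j=0}^{k-1}c_j-kc_k=1-(k+1)P_k+kP_{k+1}=\mathcal E_k[1-p].$$

For $k=N$,

$$\theta R_N=\sum_{j<N}jd_j+N(c_{N-1}+\sigma)=1-P_N+N\sigma,$$

and $P_N=\mathcal E_N[p]$. ∎

### B.3 Proof of Lemma 3

Let $\ell=b'/b=-p'/p\ge0$. We begin with a bound that is uniform in $N$.

**Claim 1.** *$x\ell(x)\ge1/10$ for $x\ge1/2$.*

*Proof.* Since $b$ is convex and $b(0)=1$, we have $xb'\ge b-1$. Thus $x\ell\ge1-p(x)$, and it suffices to show that $p(1/2)\le9/10$.

Suppose not. By Lemma 2 and $N\ge3$, $r_2=d_2/d_1$. By (2), this is the mean of $x$ under the weight $t^2p^2b'$. Restricting the weight to $[0,1/2]$ lowers the mean. On that interval $0.81<p^2\le1$ and $b'$ is nondecreasing. Therefore

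$$r_2\ge0.81\,\frac{\int_0^{1/2}xt^2b'}{\int_0^{1/2}t^2b'}\ge0.81\,\frac{\int_0^{1/2}xt^2}{\int_0^{1/2}t^2}=0.81\cdot\frac{11}{56}>0.15.$$

Then $b(1/2)\ge1+r_2>10/9$, a contradiction. ∎

Write $h=tu$ with $u=\sum_{k=2}^{N-1}h_kx^k$. Set $\gamma=2-\sqrt2$ and $\delta=2\gamma-1$, so that $\gamma^2=2\delta$ and $0<\delta<1/5$. For $k\ge2$,

$$k(k-1)-(k-\gamma)^2=\delta(k-2)\ge0.$$

Define

$$w=\sum_{k=2}^{N-1}(k-\gamma)h_kx^{k-2}=\frac{xu'-\gamma u}{x^2}.$$

Because $b'=\sum_{k=2}^Nk(k-1)r_kx^{k-2}$, the Cauchy–Schwarz inequality gives

$$w^2\le b'\sum_{k=2}^{N-1}\frac{h_k^2x^{k-2}}{r_k}.$$

Multiply by $p^2xt^2$ and integrate. Using (2) and $r_k=d_k/\theta$, we obtain

$$\int p^2xt^2w^2\le\sum_{k=2}^{N-1}\frac{d_k}{r_k}h_k^2=\theta\sum_{k=2}^{N-1}h_k^2. \tag{B.1}$$

It remains to show that the left side of (B.1) exceeds $\int p^2(h')^2$. Direct expansion gives the two identities

$$(h')^2=t^2(u')^2-(tu^2)',$$

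$$xt^2w^2-t^2(u')^2=\frac{t^3}{x}\Big(u'-\frac u{xt}\Big)^2+(1-\gamma)\Big(\frac{t^2u^2}{x^2}\Big)'+\delta(1-2x)\frac{tu^2}{x^3}.$$

The polynomials $tu^2$ and $t^2u^2/x^2$ are nonnegative on $[0,1]$ and vanish at both ends. For any such polynomial $A$, integration by parts gives $\int p^2A'=\int2\ell p^2A\ge0$. Dropping the square and the term in $1-\gamma$, we get

$$\int p^2\big[xt^2w^2-(h')^2\big]\ge\int\frac{p^2tu^2}{x^3}\big[\delta(1-2x)+2\ell x^3\big].$$

The last bracket is positive for $x<1/2$. For $x\ge1/2$, Claim 1 gives

$$2\ell x^3\ge x^2/5\ge(2x-1)/5\ge\delta(2x-1),$$

so the bracket is nonnegative. As $u\ne0$, the integral is positive. Together with (B.1), this proves (5). ∎

### B.4 Proof of Lemma 4

The vector $TX$ depends only on $X_2,\dots,X_N$. Let $T^\circ$ be the square block of $T$ on these coordinates. Its entries are positive. It is self-adjoint and positive semidefinite, because

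$$\langle Y,T^\circ X\rangle=\frac1\theta\int p\tilde p\Big(\sum_{j\ge2}Y_j\pi_j\Big)\Big(\sum_{j\ge2}X_j\pi_j\Big).$$

By the Perron–Frobenius theorem, its largest eigenvalue $\rho>0$ is simple and has a positive eigenvector $\Phi$. Set $\Phi_1=(T\Phi)_1/\rho>0$, so that $T\Phi=\rho\Phi$ in all $N$ coordinates.

**Claim 2.** *All other eigenvalues of $T^\circ$ lie in $[0,1)$.*

*Proof.* For $N=2$ there are no others. Let $N\ge3$, and take $Y\ne0$ with $\sum_{j\ge2}m_jY_j=0$. By Lemma 5(i), we can write $Y=\sum_kh_kE^k$. Then $\langle Y,Y\rangle=\sum_kh_k^2$ and $\sum_jY_j\pi_j=h'$, where $h=\sum_kh_k\phi_k$. Apply the Cauchy–Schwarz inequality, and then Lemma 3 to each equilibrium:

$$\langle Y,T^\circ Y\rangle=\frac1\theta\int p\tilde p(h')^2<\frac{\sqrt{\theta\tilde\theta}}\theta\sum_kh_k^2\le\langle Y,Y\rangle.$$

This holds on a hyperplane, so the Courant–Fischer theorem puts the second eigenvalue below one. ∎

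**Claim 3.** *$\tilde R_k/\Phi_k$ is nondecreasing over $k=1,\dots,N$.*

*Proof.* We have $\sum_{j\ge2}\tilde R_j\pi_j=\tilde b-t$ and $1-\tilde p=\tilde p(\tilde b-1)$. Hence

$$(T\tilde R)_k=\frac1\theta\,\mathcal E_k[(1-\tilde p)\chi],\qquad\chi=p\Big(1+\frac x{\tilde b-1}\Big).$$

The function $\chi$ is positive. It is decreasing, because $p$ is decreasing and $(\tilde b-1)/x$ is nondecreasing. By Lemma 5(ii), $(T\tilde R)_k/\mathcal E_k[1-\tilde p]$ is nonincreasing. By (4), $\mathcal E_k[1-\tilde p]/\tilde R_k$ equals $\tilde\theta$ for $k<N$ and is at most $\tilde\theta$ for $k=N$. Thus $T\tilde R/\tilde R$ is nonincreasing, where ratios are taken coordinatewise.

Now let $Y>0$ have $Y/\tilde R$ nonincreasing. By Lemma 5(iii), $TY/T\tilde R$ is nonincreasing, and therefore so is $TY/\tilde R$. By induction, $T^n\tilde R/\tilde R$ is nonincreasing for every $n$. The claim follows because $\rho^{-n}T^n\tilde R$ converges to a positive multiple of $\Phi$. ∎

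Put $Z=\tau\tilde R+\epsilon e_N\ge0$. By Claim 3, $Z/\Phi$ is nondecreasing. Equation (6) says that $(T^\circ-I)X=Z$ on coordinates $2,\dots,N$, and that $(TX)_1=Z_1$.

Suppose first that $Z=0$. If $X\ne0$, it is an eigenvector of $T^\circ$ with eigenvalue one. By Claim 2 it is a multiple of $\Phi$ on coordinates $2,\dots,N$. Then $(TX)_1\ne0$, a contradiction. So $X=0$, as required.

Suppose next that $Z\ne0$, and let $\zeta=\langle Z,\Phi\rangle/\langle\Phi,\Phi\rangle>0$. Pairing $(T^\circ-I)X=Z$ with $\Phi$ shows that $\rho\ne1$. Two cases remain.

*Case $\rho<1$.* On coordinates $2,\dots,N$, the vector $X=-\sum_{n\ge0}T^nZ$ is nonpositive and nonzero. Hence $(TX)_1<0\le Z_1$, a contradiction.

*Case $\rho>1$.* Let $W=Z-\zeta\Phi$. By Claim 2, on coordinates $2,\dots,N$,

$$X=\frac\zeta{\rho-1}\Phi-\sum_{n\ge0}T^nW.$$

For every $n\ge0$, Lemma 5(iii) shows that $(T^nW)_k/\Phi_k$ is nondecreasing over $k=1,\dots,N$. Its average over $k\ge2$ with weights $m_k\Phi_k^2$ is zero, because $\langle T^nW,\Phi\rangle=0$. Therefore $(T^nW)_1\le0$. For $n=0$ this says that $Z_1\le\zeta\Phi_1$. It follows that

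$$(TX)_1=\frac\rho{\rho-1}\zeta\Phi_1-\sum_{n\ge1}(T^nW)_1>\zeta\Phi_1\ge Z_1,$$

again a contradiction. ∎

### B.5 Proof of Proposition 1

Uniqueness was derived from Lemma 4 in Subsection 4.2. We prove existence in a form that also serves Proposition 5.

Prices and the gains $c_k$ depend only on the shares $s_k=q_k/\sum_{j\ge1}q_j$. For $s$ in the simplex with $0<s_1<1$, define the continuous map

$$\Psi(s)=\frac{\big(G(c_0)-G(c_1),\ \dots,\ G(c_{N-2})-G(c_{N-1}),\ G(c_{N-1})\big)}{G(c_0)}.$$

By Lemma 1, equilibria correspond to fixed points of $\Psi$ through $q=G(c_0)s$.

We need two bounds. The ratios $d_1/c_0$ and $c_1/c_0$ are the means of $t$ and $x$ under the weight $tf$. Since $f/x^{N-2}$ is nonincreasing, $b'$ is nondecreasing and $s_1/N\le p\le1$,

$$\frac{d_1}{c_0}\ge\frac{\int t^2x^{N-2}}{\int tx^{N-2}}=\frac2{N+1},\qquad\frac{c_1}{c_0}\ge\frac{s_1^2}{N^2}\frac{\int xtb'}{\int tb'}\ge\frac{s_1^2}{3N^2}. \tag{B.2}$$

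Let $\lambda=0$, and let the density vary by at most a factor of two on $[0,1]$. By (B.2), $\Psi$ maps the compact convex set

$$\mathcal C=\Big\{s:\ \frac1{N+1}\le s_1\le1-\frac1{6N^2(N+1)^2}\Big\}$$

into itself, and every fixed point lies in $\mathcal C$. Brouwer's theorem gives an equilibrium.

Now let $\lambda>0$ under Assumption U. Then $\Psi_1=d_1/(c_0+\sigma)\le1/(1+\sigma)$. If $s_1\le1/(1+\sigma)$, then $b\ge1+\sigma x^{N-1}$. Hence $c_0=\int(1-p)\ge\underline c$ for a constant $\underline c>0$, and (B.2) gives

$$\Psi_1\ge\frac2{N+1}\cdot\frac{\underline c}{\underline c+\sigma}.$$

Brouwer's theorem applies to the set on which $s_1$ lies between these two bounds on $\Psi_1$. ∎

### B.6 Proof of Proposition 2

Let $z=q_2/(q_1+q_2)\in(0,1)$, so that $p=(1-z)/(1-z(1-2x))$. Equilibria correspond to solutions of

$$\frac{G(c_1)}z=G(c_0). \tag{B.3}$$

Prices fall with $z$, so the right side is nondecreasing. Expanding $c_1=\int(1-2x)p$ in powers of $z$ gives

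$$\frac{c_1}z=(1-z)\sum_{n\ge0}\frac{z^{2n}}{2n+3}=\frac1{1+z}\Big[\frac13-\sum_{n\ge1}\Big(\frac1{2n+1}-\frac1{2n+3}\Big)z^{2n}\Big],$$

which is positive and strictly decreasing.

Take $z'>z$, with corresponding gain $c_1'$. If $c_1'\le c_1$, then $G(c_1')/z'<G(c_1)/z$. If $c_1'>c_1$, concavity gives

$$\frac{G(c_1')}{z'}\le\frac{G(c_1)}{c_1}\cdot\frac{c_1'}{z'}<\frac{G(c_1)}z.$$

So the left side of (B.3) is strictly decreasing, and there is at most one solution.

By concavity and (B.2), $G(c_1)/G(c_0)\ge c_1/c_0>z$ for small $z$. As $z\to1$, we have $c_1\to0$ and $c_0\to1$. A solution exists by continuity. ∎

### B.7 Proof of Proposition 3

*The distribution.* For $z\in[0,1)$, let

$$B_z(x)=(N-1)(1-z)+Nzx,\qquad\Gamma(z)=\int\frac{N-1-Nx}{B_z(x)}.$$

Since $N\ge3$, we have $\Gamma(0)>0$. The integrand increases in $z$, and $\Gamma(z)\to\infty$ as $z\to1$ by monotone convergence.

Choose $0<z_1<\dots<z_{M+1}<1$ successively so that the polygon through the origin and the points $(\Gamma(z_i),z_i)$ has strictly decreasing slopes. This is possible because the slope of a new edge tends to zero as the new $z_i$ tends to one. Move these vertices slightly up and down in alternation. Continue the polygon with a flatter edge to height one, extend it horizontally, and round off its corners.

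The result is a smooth concave distribution function $H$ with $H(0)=0$ and bounded support, such that $H(\Gamma(z_i))-z_i$ is nonzero and alternates in sign. With $\kappa=1-e^{-1}$ and $\eta\in(0,1)$, set

$$G(c)=(1-\eta)H\Big(\frac c{\eta\kappa}\Big)+\eta(1-e^{-c}).$$

Its density is positive, smooth and strictly decreasing. We show that, for small $\eta$, each interval $(z_i,z_{i+1})$ contains the ratio $q_N/(q_{N-1}+q_N)$ of some equilibrium.

*Limits.* Write $q_{N-1}=S(1-z)$ and $q_N=Sz$. Consider the box

$$q_1\in[\eta\kappa/2,\eta],\qquad q_2,\dots,q_{N-2}\in[0,\eta],\qquad S\in[1-\eta,1],\qquad z\in[z_i,z_{i+1}].$$

Formulas (1) and (2) define the gains $c_k$ on this box. As $\eta\to0$, the following limits hold uniformly on it:

$$c_0\to1,\qquad c_1\to0,\qquad\frac{c_{N-1}}{q_1}-\Gamma(z)\to0,\qquad\frac{c_{N-2}}{q_1}\to\infty. \tag{B.4}$$

To see this, take any sequence of points along which $z$ converges. Then $\beta'\to x^{N-2}B_z$ at the limiting $z$, and $\beta'\ge(1-\eta)x^{N-2}B_z$ along the sequence. Hence $p(x)\to0$ for $x>0$, which gives the first two limits.

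For $k\ge1$, we have $c_k/q_1=\int\phi_k'/\beta'$. The third limit follows by dominated convergence, since $\phi_{N-1}'=x^{N-2}(N-1-Nx)$. For $k=N-2$, the negative part of the integrand is bounded, while the positive part converges to a function of order $1/x$ near zero. Fatou's lemma gives the fourth limit.

By (B.4), for small $\eta$ we have $H(c_k/(\eta\kappa))=1$ throughout the box for all $k\le N-2$.

*The fixed point.* Let $\iota\in\{-1,1\}$ be the sign of $H(\Gamma(z_i))-z_i$. Define a continuous map on the box by

$$q_k\mapsto G(c_{k-1})-G(c_k)=\eta(e^{-c_k}-e^{-c_{k-1}})\quad(k\le N-2),\qquad S\mapsto G(c_{N-2}),$$

and by sending $z$ to the point of $[z_i,z_{i+1}]$ nearest to $z+\iota\,(G(c_{N-1})-Sz)$. By (B.4), the image of $q_1$ is $\eta\kappa(1+o(1))$. For small $\eta$ the map therefore sends the box into itself and has a fixed point.

At any fixed point, $q_1/(\eta\kappa)=1+o(1)$, and so

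$$G(c_{N-1})-Sz=H(\Gamma(z))-z+o(1).$$

By the choice of signs, the map would move $z$ strictly inward from either endpoint. Thus $z$ is interior and $q_N=G(c_{N-1})$. Together with the other fixed-point equations, this is (3). Taking $\eta$ small enough for all $i=1,\dots,M$ yields $M$ distinct equilibria. ∎

### B.8 Proof of Proposition 4

The map $\Psi$ depends on $G$ only through $\sigma$, and $\theta=d_1$. So $\theta$ is a function of $N$ and $\sigma$. Suppose that $\sigma<\tilde\sigma$ but $\theta\ge\tilde\theta$. Then (6) holds with $\tau\ge0$ and $\epsilon>0$, contradicting Lemma 4. Parts (i) and (ii) follow because both changes raise $\sigma$. ∎

### B.9 Proof of Proposition 5

Existence for $\varepsilon_N\le1$ was shown in B.5. Suppose that uniqueness fails along a sequence

$$G_n(c)=\bar g_n\big(c+\omega_n(c)\big),\qquad\omega_n(0)=0,\qquad0\le\omega_n'\le\varepsilon^{(n)}\to0.$$

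Choose two distinct equilibria for each $n$. Their shares lie in $\mathcal C$, where the maps $\Psi$ converge uniformly to the map for a flat density without shoppers. By Proposition 1, both sequences of shares converge to the unique fixed point of that map.

Put $\theta=q_1/\bar g_n$, which converges to the limiting value of $d_1$, and label each pair so that $\theta\ge\tilde\theta$. The computation in B.2 gives (4) with $\sigma=0$, plus a fixed linear combination of $\omega_n(c_0),\dots,\omega_n(c_{N-1})$. The gains $c_k$ are Lipschitz functions of $R$ near the limit. Subtracting the two versions of this equation therefore gives

$$TX=X+\tau\tilde R+O\big(\varepsilon^{(n)}\|X\|\big),$$

where $X=R-\tilde R$ and $\tau=1-\tilde\theta/\theta\ge0$ are not both zero.

Divide by $\|X\|+\tau$ and pass to a convergent subsequence. The limit is a nonzero solution of (6) with $X_1=0$, $\tau\ge0$ and $\epsilon=0$, where both equilibria defining $T$ equal the flat-density equilibrium. This contradicts Lemma 4. ∎

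## References

Albrecht, B. C., and M. Whitmeyer (2026): "Pass-through with Price Dispersion," arXiv:2601.17964.

Atayev, A. (2021): "Uncertain Product Availability in Search Markets," arXiv:2109.15211.

Burdett, K., and K. L. Judd (1983): "Equilibrium Price Dispersion," *Econometrica*, 51, 955–969.

Frank, R. L., and E. Lenzmann (2013): "Uniqueness of Non-linear Ground States for Fractional Laplacians in $\mathbb R$," *Acta Mathematica*, 210, 261–318.

Hong, H., and M. Shum (2006): "Using Price Distributions to Estimate Search Costs," *RAND Journal of Economics*, 37, 257–275.

Janssen, M. C. W., and J. L. Moraga-González (2004): "Strategic Pricing, Consumer Search and the Number of Firms," *Review of Economic Studies*, 71, 1089–1118.

Janssen, M. C. W., J. L. Moraga-González, and M. R. Wildenbeest (2005): "Truly Costly Sequential Search and Oligopolistic Pricing," *International Journal of Industrial Organization*, 23, 451–466.

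Johnen, J., and D. Ronayne (2021): "The Only Dance in Town: Unique Equilibrium in a Generalized Model of Price Competition," *Journal of Industrial Economics*, 69, 595–614.

Karlin, S. (1968): *Total Positivity*, Stanford University Press.

Li, Y. (2026): "Equilibrium Existence in Oligopoly Pricing and Consumer Search," arXiv:2610.34578.

Moraga-González, J. L., Z. Sándor, and M. R. Wildenbeest (2013): "Semi-Nonparametric Estimation of Consumer Search Costs," *Journal of Applied Econometrics*, 28, 1205–1223.

Moraga-González, J. L., Z. Sándor, and M. R. Wildenbeest (2017a): "Nonsequential Search Equilibrium with Search Cost Heterogeneity," *International Journal of Industrial Organization*, 50, 392–414.

Moraga-González, J. L., Z. Sándor, and M. R. Wildenbeest (2017b): "Prices and Heterogeneous Search Costs," *RAND Journal of Economics*, 48, 125–146.

Moraga-González, J. L., and M. R. Wildenbeest (2008): "Maximum Likelihood Estimation of Search Costs," *European Economic Review*, 52, 820–848.
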